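\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator*{\Res}{Res}

\title{From residues to\\ determinantal singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Leading up to the proofs}

Let the coefficients of a power series be independent $n\times n$ matrices of complex Gaussians, and mark the points of the unit disk where its sum is not invertible. Krishnapur~\cite{Kr} proved that these singular points form a determinantal process governed by a weighted Bergman kernel. He also found a companion process on the sphere, for which the series is cut off after its linear term. The theorem on the disk is an exact statement about one Gaussian series, yet for $n\ge2$ the proofs known to us reach it as a limit of other models. Can it be read off the series itself?

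It can, in two steps.
\begin{itemize}
\item A change of variables shows that forcing the determinant to vanish at a point amounts to reweighting it and multiplying it by a Blaschke factor. This expresses every joint intensity of the zeros as a moment of the determinant.
\item The residue theorem, applied to the \emph{reciprocal} of the determinant, gives a recursion for these moments. The recursion is the Laplace expansion of the desired determinant along its first column.
\end{itemize}
The only tools are the area formula, Gaussian conditioning and one-variable complex analysis. The same change of variables settles the spherical case in a few lines. The rest of this section describes earlier work and is not needed for the proofs. Our conventions on determinantal processes are in the Appendix.

\vspace{2mm}
\noindent{\bf Notations:} The letters $G,G_0,G_1,\ldots$ stand for independent $n\times n$ matrices whose entries are independent with density $\pi^{-1}e^{-|z|^2}$. We write $m$ for Lebesgue measure on any $\C^d$, $\D$ for the open unit disk, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For $\z=(z_1,\ldots,z_k)$ we put $\Delta(\z)=\prod_{j<l}(z_j-z_l)$. Empty products and empty determinants equal $1$. The Blaschke factor vanishing at $u\in\D$ is
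\[
 b_u(z)=\frac{z-u}{1-\bar uz},\qquad\text{so that}\qquad b_u'(u)=\frac1{1-|u|^2}.
\]

Two earlier results underlie the known proofs. The first is the scalar case.

\begin{result}[Peres and Vir\'ag~\cite{PV}]
For $n=1$, the zeros of $\sum_{j\ge0}G_jz^j$ in $\D$ are determinantal, with kernel $(1-z\bar w)^{-2}$ relative to $m/\pi$.
\end{result}

Peres and Vir\'ag observed that conditioning the series to vanish at $u$ multiplies it by $b_u$. With the Kac--Rice formula, this writes each joint intensity as a Cauchy determinant times a Gaussian moment. The moment is a permanent, and Borchardt's identity~\cite{Bo} finishes the proof. For $n\ge2$ the determinant of the series is not Gaussian, and the last step is not available. Krishnapur checked the first two intensities directly in his thesis~\cite{KrT}. For the full theorem he turned to a finite model.

\begin{result}[\.Zyczkowski and Sommers~\cite{ZS}]
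The eigenvalues of an $N\times N$ principal block of a Haar unitary matrix of size $N+n$ have joint density proportional to $|\Delta(\z)|^2\prod_j(1-|z_j|^2)^{n-1}$ on $\D^N$.
\end{result}

The proof in~\cite{Kr} forms the Blaschke product of these eigenvalues and shows that, after scaling, it converges to the determinant of the Gaussian series. This calls for a central limit theorem for powers of Haar unitary matrices (by Weingarten calculus), an identification of the limiting Taylor coefficients, and a tightness estimate. The account in the book~\cite{HKPV} keeps this route and shortens the identification by a block-determinant identity. Recently Fang, Guo, Hou and Zhou~\cite{FGHZ} gave a short tightness argument and constructed the limit of the Blaschke products for every real parameter $n>0$. At integer $n$ they identify it with the Gaussian determinant through a uniqueness theorem in which the law of the zeros is a hypothesis.

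\vspace{2mm}
\noindent{\bf What is borrowed:} We use neither of the two results above, but our first step is the first step of Peres and Vir\'ag, applied to one column of the matrix. It is a counterpart, at the level of functions, of Bufetov and Qiu's description of the Palm measures of Bergman processes by Blaschke products~\cite{BQ}. Deriving Kac--Rice formulas from the area formula is standard~\cite{AW}. Counting eigenvalues one at a time, together with their eigenvectors, is also a familiar device; see~\cite{EKS} and, for recent Kac--Rice versions, \cite{Fy,Han}. Residues of deterministic integrands appear in Shirai's treatment of the scalar case~\cite{Sh}. The part we believe to be new is the second step, where the residues are taken at the random zeros themselves.

\section{Statements of results}

The first two theorems are Krishnapur's. The second is the main theorem of~\cite{Kr}.

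\begin{theorem}\label{thm:sphere}
For every $n\ge1$, the zeros of $\det(G_0+zG_1)$ are a determinantal process on the sphere $\C\cup\{\infty\}$. Relative to $d\nu_n(z)=\frac n\pi(1+|z|^2)^{-n-1}dm(z)$ its kernel is $(1+z\bar w)^{n-1}$, the reproducing kernel of the analytic functions in $L^2(\nu_n)$.
\end{theorem}

\begin{theorem}\label{thm:disk}
For every $n\ge1$, the zeros of $\det(G_0+zG_1+z^2G_2+\cdots)$ are a determinantal process on $\D$. Relative to $d\mu_n(z)=\frac n\pi(1-|z|^2)^{n-1}dm(z)$ its kernel is
\[
 \K(z,w)=\frac1{(1-z\bar w)^{n+1}},
\]
the reproducing kernel of the analytic functions in $L^2(\mu_n)$.
\end{theorem}

Throughout, $F(z)$ is either $G_0+zG_1$ on $\Omega=\C$ or $\sum_{j\ge0}z^jG_j$ on $\Omega=\D$, and
\[
 f=\frac{\det F}{\sqrt{n!}}.
\]
We write $\sigma(u)^2$ for the variance of an entry of $F(u)$. It equals $1+|u|^2$ in the first case and $(1-|u|^2)^{-1}$ in the second. Theorem~\ref{thm:disk} will come from the following identity.

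\begin{theorem}\label{thm:moments}
In the case of the disk, define for $\z,\w\in\D^k$
\[
 C_k(\z;\w)=\frac{\Delta(\z)\overline{\Delta(\w)}}{\prod_{j,l=1}^k(1-z_j\bar w_l)},
 \qquad
 \Phi_k(\z;\w)=C_k(\z;\w)\,\E\prod_{j=1}^kf(z_j)\overline{f(w_j)}.
\]
Then $\Phi_k(\z;\w)=\det\bigl(\K(z_j,w_l)\bigr)_{j,l\le k}$.
\end{theorem}

All three proofs use one lemma of Kac--Rice type.

\begin{lemma}\label{lem:KR}
In either case, the zeros of $f$ are almost surely simple. For $u\in\Omega$, let $f_u$ have the law of $f$ conditioned on the vanishing of the first column of $F(u)$. Then for every nonnegative measurable function $\Psi$ of a point and an analytic function,
\[
 \E\sum_{u:\,f(u)=0}\Psi(u,f)=\frac n\pi\int_\Omega\E\bigl[\Psi(u,f_u)\,|f_u'(u)|^2\bigr]\frac{dm(u)}{\sigma(u)^{2n}}.
\]
\end{lemma}

Section~\ref{sec:sphere} proves Theorem~\ref{thm:sphere}. Section~\ref{sec:disk}, which is independent of it, proves Theorems~\ref{thm:disk} and~\ref{thm:moments}. The lemma is proved in Section~\ref{sec:KR}.

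\begin{remark}
For $n=1$, the factor $C_k$ is the determinant of the Cauchy matrix $\bigl((1-z_j\bar w_l)^{-1}\bigr)$ and the expectation is its permanent. Theorem~\ref{thm:moments} is then Borchardt's identity. Thus even in the scalar case we obtain this identity instead of assuming it.
\end{remark}

\begin{remark}
In~\cite{Kr} the pencil is written $zG_1-G_2$, which has the same law as ours. The limit theorem for Blaschke products proved there on the way to Theorem~\ref{thm:disk} concerns the approximating models. We neither use it nor reprove it.
\end{remark}

\section{Spherical ensembles}\label{sec:sphere}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sphere}}]
An entry of $F$ conditioned to vanish at $u$ has covariance
\[
 1+z\bar w-\frac{(1+z\bar u)(1+u\bar w)}{1+|u|^2}=\frac{(z-u)(\bar w-\bar u)}{1+|u|^2}.
\]
So the conditioned first column is $(z-u)(1+|u|^2)^{-1/2}\xi$, where $\xi$ is a standard Gaussian vector independent of the other columns. Multiply on the left by a matrix in $SU(n)$ that takes $\xi$ to the first coordinate axis. This preserves the determinant and the law of the other columns. Hence
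\begin{equation}\label{eq:deflate}
 f_u(z)\eqd\eta\,\frac{z-u}{\sqrt{1+|u|^2}}\,\tilde f(z),
\end{equation}
where $\tilde f$ is the function $f$ for matrices of size $n-1$, and $\eta$ is independent of $\tilde f$ with $|\eta|=|\xi|/\sqrt n$.

Write $f(z)=a\prod_{j\le n}(z-\lambda_j)$ and $\tilde f(z)=\tilde a\prod_{j<n}(z-\tilde\lambda_j)$. We claim that for each integer $s\ge0$ there is a constant $c_{n,s}$ such that, for all measurable $h\ge0$,
\begin{equation}\label{eq:sphere}
 \E\Bigl[|a|^{2s}\sum_{\tau\in S_n}h(\lambda_{\tau(1)},\ldots,\lambda_{\tau(n)})\Bigr]
 =c_{n,s}\int_{\C^n}\frac{h(\z)\,|\Delta(\z)|^2\,dm(\z)}{\prod_j(1+|z_j|^2)^{n+s+1}}.
\end{equation}
This is trivial for $n=0$. For $n\ge1$, group the terms by the zero $u$ that is listed first, and apply Lemma~\ref{lem:KR}. By~\eqref{eq:deflate}, the other zeros become the $\tilde\lambda_j$, and the weight $|a|^{2s}|f'(u)|^2\sigma(u)^{-2n}$ becomes
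\[
 \frac{|\eta|^{2s+2}\,|\tilde a|^{2s+2}}{(1+|u|^2)^{n+s+1}}\prod_{j<n}|u-\tilde\lambda_j|^2.
\]
Thus \eqref{eq:sphere} for $(n-1,s+1)$ gives \eqref{eq:sphere} for $(n,s)$.

Taking $s=0$, the zeros have density proportional to $|\Delta|^2$ relative to $\nu_n^{\otimes n}$. The integral $\int|z|^{2p}d\nu_n$ equals $\binom{n-1}p^{-1}$ for $0\le p<n$ and is infinite for $p\ge n$. So the analytic functions in $L^2(\nu_n)$ are the polynomials of degree less than $n$, and their reproducing kernel is $(1+z\bar w)^{n-1}$. Fact~2 of the Appendix completes the proof.
\end{proof}

\section{Hyperbolic ensembles}\label{sec:disk}

Now $F=\sum_{j\ge0}z^jG_j$. An entry of $F$ conditioned to vanish at $u$ has covariance
\[
 \frac1{1-z\bar w}-\frac{1-|u|^2}{(1-z\bar u)(1-u\bar w)}=\frac{b_u(z)\overline{b_u(w)}}{1-z\bar w}.
\]
So the conditioning multiplies the first column by $b_u$, in law, and leaves the other columns alone. Hence $f_u\eqd b_uf$, and Lemma~\ref{lem:KR} reads
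\begin{equation}\label{eq:palm}
 \boxed{\ \E\sum_{u:\,f(u)=0}\Psi(u,f)=\int_\D\E\bigl[\Psi(u,b_uf)\,|f(u)|^2\bigr]\frac{d\mu_n(u)}{1-|u|^2}.\ }
\end{equation}
By linearity this also holds for complex $\Psi$, provided the right side converges absolutely. It shows in particular that a given set of area zero almost surely contains no zero of $f$.

We need one more observation. The matrix $F(u)$ has the law of $(1-|u|^2)^{-1/2}G$. By Gram--Schmidt, $|\det G|^2$ is a product of independent Gamma variables of shapes $1,\ldots,n$, so $\E|\det G|^q<\infty$ for all $q>-2$. Therefore all positive moments of $|f(u)|$ are locally bounded in $u$, and
\begin{equation}\label{eq:decay}
 \|1/f(u)\|_{3/2}=\mathrm{const}\cdot(1-|u|^2)^{n/2}.
\end{equation}
We shall also use the beta integral
\begin{equation}\label{eq:beta}
 \int_\D|u|^{2p}\,d\mu_n(u)=\binom{n+p}p^{-1},\qquad p=0,1,2,\ldots
\end{equation}
It shows that $\K(z,w)=\sum_p\binom{n+p}p(z\bar w)^p$ is the reproducing kernel of the analytic functions in $L^2(\mu_n)$.

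\begin{proof}[{\bf Proof of Theorem~\ref{thm:disk}, given Theorem~\ref{thm:moments}}]
We claim that for measurable $\Psi\ge0$,
\begin{equation}\label{eq:kpalm}
 \E\sum_{\z}\Psi(\z,f)=\int_{\D^k}\E\Bigl[\Psi(\z,B_\z f)\prod_{j=1}^k|f(z_j)|^2\Bigr]C_k(\z;\z)\,d\mu_n^{\otimes k}(\z),
\end{equation}
where the sum is over ordered $k$-tuples of distinct zeros of $f$, and $B_\z=b_{z_1}\cdots b_{z_k}$. For $k=1$ this is~\eqref{eq:palm}. To pass from $k$ to $k+1$, apply \eqref{eq:kpalm} to the sum over a further zero $u\notin\{z_1,\ldots,z_k\}$. On the right side, $u$ then runs over the remaining zeros of $B_\z f$, which are the zeros of $f$. Apply \eqref{eq:palm} to this sum. It replaces $f$ by $b_uf$ and supplies the weight $|f(u)|^2/(1-|u|^2)$. Since
\[
 C_k(\z;\z)\,\frac{\prod_{j}|b_u(z_j)|^2}{1-|u|^2}=C_{k+1}(\z,u;\z,u),
\]
the result is \eqref{eq:kpalm} for $k+1$.

Now let $\Psi$ depend on $\z$ alone. Then \eqref{eq:kpalm} says that the $k$th joint intensity of the zeros relative to $\mu_n$ is $\Phi_k(\z;\z)$. By Theorem~\ref{thm:moments} this equals $\det(\K(z_j,z_l))_{j,l\le k}$.
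\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:moments}}]
We may assume that the $z_j$ are distinct, as otherwise both sides vanish. Fix $\z$ and $\w'=(w_2,\ldots,w_k)$, and write $u$ for the variable $w_1$. Let $\z^{(j)}$ be $\z$ with $z_j$ left out. Since $\Phi_0=1$, it suffices by induction to prove the Laplace expansion
\begin{equation}\label{eq:laplace}
 \Phi_k(\z;u,\w')=\sum_{j=1}^k(-1)^{j-1}\,\K(z_j,u)\,\Phi_{k-1}(\z^{(j)};\w').
\end{equation}

In the products below, $j$ runs from $1$ to $k$ and $l$ runs from $2$ to $k$. Put
\[
 X(f)=\prod_jf(z_j)\prod_l\overline{f(w_l)},\qquad
 R(u)=\frac{\Delta(\z)\overline{\Delta(\w')}}{\prod_{j,l}(1-z_j\bar w_l)}\cdot\frac{\prod_l(1-u\bar w_l)}{\prod_j(u-z_j)}.
\]
The rational function $R$ is chosen for two properties:
\begin{align}
 \Res_{u=z_j}R(u)&=(-1)^{j-1}\,C_{k-1}(\z^{(j)};\w'),\label{eq:R1}\\
 R(u)\,X(b_uf)&=-\,C_k(\z;u,\w')\,X(f).\label{eq:R2}
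\end{align}
The first holds because $\Delta(\z)=(-1)^{j-1}\Delta(\z^{(j)})\prod_{i\ne j}(z_j-z_i)$. The second holds because
\[
 \frac{b_u(z_j)}{u-z_j}=-\frac1{1-z_j\bar u}\qquad\text{and}\qquad
 (1-u\bar w_l)\,\overline{b_u(w_l)}=-(\bar u-\bar w_l),
\]
which contribute $2k-1$ minus signs in all.

Fix an integer $p\ge0$ and a radius $r$ with $\max_j|z_j|<r<1$. Almost surely the zeros of $f$ are simple and avoid both the $z_j$ and the circle $|u|=r$. The residue theorem and \eqref{eq:R1} give
\begin{multline}\label{eq:residue}
 \frac1{2\pi\mathrm i}\oint_{|u|=r}\frac{u^pR(u)X(f)}{f(u)}\,du\\
 =\sum_{j=1}^k(-1)^{j-1}z_j^p\,C_{k-1}(\z^{(j)};\w')\frac{X(f)}{f(z_j)}
 \;+\sum_{\substack{f(u)=0\\|u|<r}}\frac{u^pR(u)X(f)}{f'(u)}.
\end{multline}
We take the expectation of each of the three parts.

\begin{enumerate}
\item \emph{The contour integral.} The function $R$ is bounded near the unit circle. By H\"older's inequality and~\eqref{eq:decay}, for $|u|=r$,
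\[
 \E\,|X(f)/f(u)|\le\|X(f)\|_3\,\|1/f(u)\|_{3/2}=O\bigl((1-r^2)^{n/2}\bigr).
\]
So the expectation of the integral tends to $0$ as $r\uparrow1$.

\item \emph{The fixed poles.} By the definition of $\Phi_{k-1}$, the first sum has expectation
\[
 \sum_{j=1}^k(-1)^{j-1}z_j^p\,\Phi_{k-1}(\z^{(j)};\w').
\]

\item \emph{The random poles.} Apply \eqref{eq:palm} with $\Psi(u,f)=\mathbf 1_{\{|u|<r\}}u^pR(u)X(f)/f'(u)$, taken to be $0$ where this is undefined. We have $(b_uf)'(u)=f(u)/(1-|u|^2)$. So, by~\eqref{eq:R2}, for almost every $u$ with $|u|<r$, almost surely
\[
 \Psi(u,b_uf)\,\frac{|f(u)|^2}{1-|u|^2}=-\,u^p\,C_k(\z;u,\w')\,X(f)\,\overline{f(u)}.
\]
No denominator involving $f$ is left, and the right side is absolutely integrable over $|u|<r$ and the probability space. Hence the second sum has expectation
\[
 -\int_{|u|<r}u^p\,\Phi_k(\z;u,\w')\,d\mu_n(u).
\]
\end{enumerate}
Altogether,
\begin{equation}\label{eq:tested}
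 \lim_{r\uparrow1}\int_{|u|<r}u^p\,\Phi_k(\z;u,\w')\,d\mu_n(u)=\sum_{j=1}^k(-1)^{j-1}z_j^p\,\Phi_{k-1}(\z^{(j)};\w').
\end{equation}

The function $u\mapsto\Phi_k(\z;u,\w')$ is anti-analytic on $\D$. For the factor $C_k$ this is clear, and for $\E[X(f)\overline{f(u)}]$ it follows from Cauchy's formula and Fubini's theorem. Write the function as $\sum_{q\ge0}c_q\bar u^q$. By rotation invariance of $\mu_n$ and~\eqref{eq:beta}, the left side of \eqref{eq:tested} is $c_p\binom{n+p}p^{-1}$. Multiplying \eqref{eq:tested} by $\binom{n+p}p\bar u^p$ and summing over $p$ gives~\eqref{eq:laplace}.
\end{proof}

\section{Proof of Lemma~\ref{lem:KR}}\label{sec:KR}

We use the change of variables formula for maps that need not be injective.

\begin{result}[Area formula, {\cite[Section 3.3]{EG}}]\label{res:area}
Let $W\subset\C^n$ be open, $T:W\to\C^n$ holomorphic, and $h\ge0$ a Borel function on $W$. Then
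\[
 \int_{\C^n}\ \sum_{a:\,T(a)=x}h(a)\,dm(x)=\int_Wh\,|\det T'|^2\,dm.
\]
\end{result}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:KR}}]
Almost surely $f(0)\ne0$, so $f$ has countably many zeros. Almost surely, at each of them, $F(u)$ has a null vector of the form $v=(1,y)$ with $y\in\C^{n-1}$. Indeed, multiplying $F$ on the right by an independent Haar unitary matrix preserves its law, and it moves any countable family of nonzero vectors off the hyperplane $v_1=0$ with probability one.

Let $x$ be the first column of $G_0$, and $\gamma$ its density on $\C^n$. Condition on all the other Gaussian entries. Then
\[
 F(u)v=x-T(u,y),
\]
where $T:\Omega\times\C^{n-1}\to\C^n$ is holomorphic and does not depend on $x$. With $e_1,\ldots,e_n$ the standard basis, we have $\det F(z)=\det[F(z)v,F(z)e_2,\ldots,F(z)e_n]$. Differentiating in $z$ at a solution $(u,y)$ of $T(u,y)=x$ gives
\begin{equation}\label{eq:jac}
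 \sqrt{n!}\,f'(u)=\det[F'(u)v,F(u)e_2,\ldots,F(u)e_n]=(-1)^n\det T'(u,y).
\end{equation}
Result~\ref{res:area}, applied to the indicator of $\{\det T'=0\}$, shows that for almost every $x$ this is nonzero at every solution. So the zeros of $f$ are almost surely simple. By~\eqref{eq:jac} the last $n-1$ columns of $F(u)$ are then linearly independent at each zero $u$, so $u$ determines $y$. Thus the zeros of $f$ correspond one-to-one to the solutions of $T(u,y)=x$.

Integrate over $x$ using Result~\ref{res:area} and~\eqref{eq:jac}, and then over the other entries. This gives
\[
 \E\sum_{f(u)=0}\Psi(u,f)=n!\int_\Omega\int_{\C^{n-1}}\E\Bigl[\bigl(\gamma(x)\,\Psi(u,f)\,|f'(u)|^2\bigr)\big|_{x=T(u,y)}\Bigr]dm(y)\,dm(u).
\]
Fix $u$ and $y$. The vector $F(u)v$ has independent Gaussian coordinates of variance $\sigma(u)^2|v|^2$. Given the entries other than $x$, its density at $\zeta$ is $\gamma(T(u,y)+\zeta)$. By Bayes' rule, the inner expectation therefore equals
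\[
 \frac1{(\pi\sigma(u)^2|v|^2)^n}\;\E\bigl[\Psi(u,f)\,|f'(u)|^2\bigm|F(u)v=0\bigr].
\]
(The conditional law given by Bayes' rule is weakly continuous in $\zeta$, so it agrees with the usual Gaussian conditioning at $\zeta=0$.)

Choose $U\in SU(n)$ with first column $v/|v|$. Then $FU\eqd F$ and $\det(FU)=\det F$. So the law of $f$ given $F(u)v=0$ is that of $f_u$, whatever $y$ may be. Finally,
\[
 \frac{n!}{\pi^n}\int_{\C^{n-1}}\frac{dm(y)}{(1+|y|^2)^n}=\frac{n!}{\pi^n}\cdot\frac{\pi^{n-1}}{(n-1)!}=\frac n\pi.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The argument suggests two questions, which we leave open.
\begin{enumerate}
\item After its opening observations, Section~\ref{sec:disk} makes no use of matrices or of the integrality of $n$. It needs only that the zeros are simple, that \eqref{eq:palm} and \eqref{eq:decay} hold, and that the moments of $f$ are locally bounded. For any real $n>0$, a random analytic function with these properties thus has the zero process of Theorem~\ref{thm:disk}. Can \eqref{eq:palm} be used to give a direct construction of the functions that~\cite{FGHZ} obtains as limits?
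\item When the matrices have real Gaussian entries, the zeros are real or come in conjugate pairs. Does the analogue of \eqref{eq:residue} then give the expansion of a Pfaffian?
\end{enumerate}

\section{Appendix: Determinantal point processes}

Let $\mu$ be a Radon measure on a plane domain. A simple point process has joint intensities $\rho_k$ relative to $\mu$ if, for every $k\ge1$ and every measurable $h\ge0$,
\[
 \E\sum_{\z}h(\z)=\int h\,\rho_k\,d\mu^{\otimes k},
\]
where the sum is over ordered $k$-tuples of distinct points of the process. The process is determinantal with kernel $K$ if $\rho_k(\z)=\det(K(z_j,z_l))_{j,l\le k}$ for all $k$. We recall two standard facts; see~\cite{HKPV}.
\begin{enumerate}
\item If $K$ is continuous and positive semidefinite, Hadamard's inequality bounds the $k$th factorial moment of the number of points in a compact set by $c^k$. Consequently the joint intensities determine the law of the process.
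\item If $\varphi_1,\ldots,\varphi_n$ are orthonormal in $L^2(\mu)$, then $n$ points with density proportional to $|\det(\varphi_j(z_l))|^2$ relative to $\mu^{\otimes n}$ form a determinantal process with kernel $\sum_j\varphi_j(z)\overline{\varphi_j(w)}$. When the $\varphi_j$ span the polynomials of degree less than $n$, this density is proportional to $|\Delta(\z)|^2$. This fact is used only for the sphere.
\end{enumerate}

\end{document}
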